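# From atomistic model to the Peierls barrier for dislocations in a bilayer

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Peierls–Nabarro (PN) model predicts both the core profile of a dislocation and the energy barrier that opposes its glide. We derive both from the atomistic bilayer model of Luo, Ming and Xiang. Their small stability gap assumption is replaced by phonon stability of one layer, which is sharp up to the borderline case, and the dislocation is no longer pinned. The displacement agrees with the PN solution to order $\varepsilon^2$ after an explicit first-order corrector is added. This corrector never vanishes. For analytic potentials we prove that the Peierls barrier is exponentially small. For the Morse interlayer potential we prove that it is asymptotic to $2A_*\varepsilon^{3/2}e^{-2\pi\rho/\varepsilon}$, with explicit $A_*$ and $\rho$, and we determine all equilibria near the PN solution.

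## 1. Introduction

Crystals deform plastically through the glide of dislocations. The PN model [4, 5] describes a dislocation by two elastic bodies joined through a periodic misfit energy. Following Vitek [6], this energy is computed from the atomic interactions and is called the $\gamma$-surface. The model makes two predictions. The first is the core profile, found by minimizing the continuum energy. The second is the periodic energy landscape, or Peierls potential, in which the core moves. It is traditionally found by translating the continuum profile rigidly and summing the misfit energy over the lattice sites.

Several works justify the first prediction. Fino, Ibrahim and Monneau [7] obtained the PN model from a Frenkel–Kontorova model. Luo, Ming and Xiang [1] started from two chains with pair interactions of infinite range and a core of width $1/\varepsilon$. Their main theorem asserts that an atomistic dislocation with pinned center lies within $O(\varepsilon^2)$ of the PN solution, provided that a "stability gap" between the two models is small. Yang, Luo and Xiang [2] treated a complex lattice under the constraint that the two layers have opposite displacements. For periodic moiré chains, Lan, Hott, Calder and Watson [3] recently proved first-order convergence, and observed second-order convergence of the relative displacement numerically.

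The second prediction concerns a quantity smaller than every power of $\varepsilon$, which none of these estimates can detect. For discrete nonlinear Schrödinger equations, Jenkinson and Weinstein [10, 11] proved exponentially small upper bounds on the analogous barrier; see also [17]. For a nearest-neighbor Frenkel–Kontorova chain, the question is one of separatrix splitting for a planar map. Upper bounds are due to Fontich and Simó [13]. The standard map was treated by Gelfreich [14], following Lazutkin, and generalized standard maps by Baldomá, Gil-Rams and Martín [15]. There the prefactor comes from a nonlinear inner equation. The model of [1] does not reduce to a finite-dimensional map, and we know of no previous exponential bound on its barrier.

In this paper we strengthen the main theorem of [1] in three ways.

1. We replace the stability gap assumption by the sharp phonon condition. We obtain a minimizer without pinning, in a neighborhood whose size is independent of $\varepsilon$.
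2. We identify the leading error. The disregistry converges at order $\varepsilon^2$, but the mean strain of the two layers has a nonzero term of order $\varepsilon$. This also corrects the estimate stated in [1]; see Remark 2.
3. We bound the Peierls potential for analytic interactions. For a class that includes the Morse interlayer potential we find its leading term, which is exactly the one given by the traditional lattice sum.

The proof of convergence follows the consistency and stability scheme of E and Ming [8] and of [1], with the energy renormalized in the spirit of [9]. For the barrier, we first solve the atomistic equations on the real line for frequencies $|k|\le\pi/\varepsilon$. Such band-limited approximations were used by Bernier and Faou [12], and a related Fourier analysis appears in [10, 11]. The residual is of size $e^{-\pi\rho/\varepsilon}$, so removing it changes the energy only by the square of that. To resolve the prefactor we work up to distance $\varepsilon$ from the complex singularities of the PN profile, as is customary for separatrix splitting [16].

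Section 2 contains the models and the results, and Section 3 some preliminary formulas. Section 4 studies the PN solution in the complex plane. Consistency and stability are treated in Sections 5 and 6, convergence in Section 7, and the Peierls potential in Section 8. The appendix verifies our assumptions for the Morse potential.

## 2. Models and main results

### 2.1 Atomistic model

We use the rescaled model of [1]. The atoms of the two layers have horizontal positions $j-\frac12+u_j^+$ and $j+u_j^-$, $j\in\mathbb Z$. The intralayer potential is $V$ and the interlayer potential is $\varepsilon^2U$, with $V$ and $U$ fixed. Writing $U_s(\xi)=U(s-\frac12+\xi)$, the energy is

$$
E_{\rm a}[u]=\frac1\varepsilon\sum_\pm\sum_j\sum_{s\ge1}\big[V(s+u^\pm_{j+s}-u^\pm_j)-V(s)\big]+\varepsilon\sum_j\sum_{s\in\mathbb Z}\big[U_s(u^+_{j+s}-u^-_j)-U_s(0)\big].
$$

For a dislocation, $u_j^+-u_j^-$ tends to $0$ as $j\to-\infty$ and to $1$ as $j\to+\infty$. An *equilibrium* is a configuration in which the force on every atom vanishes.

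### 2.2 Peierls–Nabarro model

The PN energy is

$$
E_{\rm PN}[u]=\int_{\mathbb R}\Big(\frac\alpha2|\nabla u^+|^2+\frac\alpha2|\nabla u^-|^2+\gamma(u^+-u^-)\Big)dx,
$$

where

$$
\alpha=\sum_{s\ge1}s^2V''(s),\qquad \gamma(\xi)=\sum_s\big[U_s(\xi)-U_s(0)\big].
$$

Under the assumptions below, $\gamma$ is even, $1$-periodic and $C^4$. By [1, Theorem 1], the PN dislocation is $u^\pm=\pm\phi/2$, where

$$
\phi'=2\sqrt{\gamma(\phi)/\alpha},\qquad \phi(0)=\tfrac12 .
$$

It follows that $\alpha\phi''=2\gamma'(\phi)$ and $\phi(-x)=1-\phi(x)$. Moreover, $\phi$ approaches its limits exponentially, and $\phi',\dots,\phi^{(5)}$ decay exponentially. We denote the energy of this solution by $E^*_{\rm PN}$.

The corrector will be

$$
\mu_1=-\frac1{2\alpha}\Big(\frac\beta\alpha\gamma(\phi)+\eta(\phi)-\eta(0)\Big),\qquad \beta=\sum_{s\ge1}s^3V'''(s),\quad \eta(\xi)=\sum_s sU_s'(\xi).
$$

The substitutions $s\mapsto s-1$ and $s\mapsto1-s$ give

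$$
\eta(1)=\eta(0),\qquad \eta'(0)=\tfrac12\gamma''(0).\tag{2.1}
$$

Hence $\mu_1$ decays exponentially. Since $\gamma'(0)=0$ and $\gamma''(0)>0$, **$\mu_1$ is never identically zero.**

### 2.3 Main results

**Assumptions.** A1–A6 are those of [1], with A4 in the form given in [1, Lemma 1].

- **A1.** $\varepsilon$ is sufficiently small.
- **A2.** $V$ and $U$ are even.
- **A3.** $V\in C^4(\mathbb R\setminus\{0\})$ and $U\in C^4(\mathbb R)$.
- **A4.** For some $\theta>0$ and $0\le k\le4$, we have $|V^{(k)}(\xi)|\le C|\xi|^{-k-4-\theta}$ for $|\xi|\ge\frac12$, and $|U^{(k)}(\xi)|\le C(1+|\xi|)^{-k-2-\theta}$.
- **A5.** $\alpha>0$.
- **A6.** $\arg\min\gamma=\mathbb Z$ and $\gamma''(0)>0$.

These are in force throughout. Assumption A7 of [1] is replaced by the following.

- **B1** (phonon stability). For all $\xi\in\mathbb R$, with the value $\alpha$ on $2\pi\mathbb Z$,
$$
b(\xi):=\sum_{s\ge1}V''(s)\frac{\sin^2(s\xi/2)}{\sin^2(\xi/2)}>0 .
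$$

The next two assumptions are needed only for the barrier. We write $\hat f(k)=\int f(x)e^{-ikx}dx$.

- **B2** (analyticity). There are $d,c_0>0$ with the following properties. $V$ extends holomorphically to each disc $|\xi-s|<c_0s$, $s\ge1$, and $|V|\le Cs^{-4-\theta}$ there. $U$ extends holomorphically to $\mathbb C\setminus\{iy:|y|\ge d\}$, and $|U(\xi)|\le C|\xi|^{-2-\theta}$ when $|\xi|\ge1$ and $|\operatorname{Im}\xi|\le c_0|\operatorname{Re}\xi|$.
- **B3** (Morse type). B2 holds and $U(\xi)=\mathcal V(\sqrt{\xi^2+d^2})$, where $\mathcal V$ is holomorphic in the right half-plane and near $0$. Moreover, $\mathcal V'(0)<0$ and $\hat U(2\pi n)\ge0$ for all $n\ge1$.

Physically, $d$ is the distance between the layers.

**Example 1.** If $V''(s)\le0$ for $s\ge2$, then $b\ge\alpha$ and B1 holds. Lennard–Jones $(6,12)$ and Morse potentials satisfy B2. Given B2 for $V$, every Morse interlayer potential that satisfies A6 satisfies B3; see the appendix.

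**Remark 1** (B1 is strictly weaker than A7). Assumption A7 reads $\kappa>\Delta$. Here $\kappa$ is the coercivity constant of the pinned PN dislocation, and $\Delta$ is the largest excess of the PN Hessian over the atomistic one at the perfect lattice, as $\varepsilon\to0$. Perturbations that are equal in the two layers give $\Delta\ge\alpha-\min b$. Perturbations of the disregistry supported where $\gamma''(\phi)<0$ give $\kappa<\alpha$. Thus A7 forces $\min b>\alpha-\kappa>0$.

Now let $V''(1)=\tau$, $V''(2)=(\alpha-\tau)/4$ and $V''(s)=0$ for $s\ge3$. Then $b=\tau+(\alpha-\tau)\cos^2(\xi/2)$, and $\kappa$ does not depend on $\tau$. For $0<\tau\le\alpha-\kappa$, B1 holds and A7 fails.

**Notations.** Constants $c,C>0$ are independent of $\varepsilon$. For sequences we use the bilinear pairing $\langle f,g\rangle=\varepsilon\sum_jf_jg_j$ and the norm $\|f\|^2=\varepsilon\sum_j|f_j|^2$. Let $(Tf)_j=f_{j+1}$ and $D=(T-1)/\varepsilon$.

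Up to a common translation of both layers, a configuration is described by its disregistry and its mean strain,

$$
z=(\psi,\mu),\qquad \psi=u^+-u^-,\qquad \mu=\tfrac12D(u^++u^-).
$$

The strains of the layers are $p^\pm=Du^\pm=\mu\pm\frac12D\psi$. Perturbations belong to the space $X$ with norm

$$
\|(f,\nu)\|_X^2=\|f\|^2+\tfrac12\|Df\|^2+2\|\nu\|^2 .
$$

This is exactly the $X_\varepsilon$ norm of [1]. The dual norm is $\|\cdot\|_*$.

For a function $f$, let $f^t$ be the sequence $f^t_j=f(\varepsilon(j-t))$. With $v=(\phi,0)$, the sequence $v^t$ is the PN dislocation centered at $t\in\mathbb R$. We set

$$
\ell_t(f,\nu)=\langle(\phi')^t,f\rangle,\qquad \mathcal N_r=\{z:\|z-v^t\|_X<r\text{ for some }t\in\mathbb R\}.
$$

Finally, we subtract the work done by the prestress of the perfect lattice:

$$
E[z]=E_{\rm a}[u]-\sigma_\varepsilon\,\varepsilon\sum_j\mu_j,\qquad \sigma_\varepsilon=\frac2\varepsilon\sum_{s\ge1}sV'(s)+\varepsilon\eta(0).
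$$

This changes no force, and $\sigma_\varepsilon=0$ for a stress-free lattice. The definition applies when $p^\pm\in\ell^1$, and Proposition 1 extends it by continuity to $\mathcal N_1$.

**Theorem 1** (Existence and convergence). *Assume B1. There are $r_0,r_1,C>0$ such that the following holds for all small $\varepsilon$.*

*(i) For each $t\in\mathbb R$, $E$ has a unique minimizer $z_\varepsilon(t)$ on*
$$
\Sigma_t=\{z:\|z-v^t\|_X\le r_0,\ \ell_t(z-v^t)=0\},
$$
*and*
$$
\|z_\varepsilon(t)-v^t-\varepsilon(0,\mu_1^t)\|_X\le C\varepsilon^2.\tag{2.2}
$$

*(ii) The Peierls potential $W_\varepsilon(t)=E[z_\varepsilon(t)]$ is $C^1$, even and $1$-periodic. The equilibria in $\mathcal N_{r_1}$ are exactly the $z_\varepsilon(t)$ with $W_\varepsilon'(t)=0$. They include $z_\varepsilon(0)$ and $z_\varepsilon(\frac12)$. If $t$ minimizes $W_\varepsilon$, then $z_\varepsilon(t)$ minimizes $E$ on all of $\mathcal N_{r_1}$.*

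*(iii) The state $z_\varepsilon(0)$ is the minimizer, and the only critical point, of $E$ on the pinned set $\{z:\|z-v^0\|_X<r_0,\ \psi_0=\frac12\}$. It satisfies*
$$
\|z_\varepsilon(0)-v^0\|_X=\sqrt2\,\|\mu_1\|_{L^2}\,\varepsilon+O(\varepsilon^2).\tag{2.3}
$$

*Conversely, if $\min b<0$, then for small $\varepsilon$ there is no local minimizer of $E$ in $\mathcal N_1$, with or without pinning.*

**Corollary 1** (Convergence of energy). *Under B1, uniformly in $t$,*
$$
W_\varepsilon(t)=E^*_{\rm PN}-\frac\varepsilon2\sum_sU(s-\tfrac12)+O(\varepsilon^2).
$$

**Remark 2.** Theorem 2 of [1], in its arXiv version, states that the left side of (2.3) is $O(\varepsilon^2)$. Since $\mu_1\not\equiv0$, that statement needs the corrector. The proof in [1] tests the residual only against perturbations that are opposite in the two layers, and the remaining part of the residual has order $\varepsilon$. If $u^+=-u^-$ is imposed as a constraint, as in [2], then $\mu=0$. Deleting $\mu$ and its equation from our proof gives the uncorrected $O(\varepsilon^2)$ estimate for that constrained model, under B1 in place of A7.

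Under B2, let $\rho$ be the supremum of the numbers $a$ such that $\phi$ extends holomorphically to $|\operatorname{Im}x|<a$ with $|\operatorname{Im}\phi|<d$. We shall see that $\rho>0$.

**Theorem 2** (Exponential smallness). *Assume B1 and B2. For each $0<a<\rho$ and all small $\varepsilon$,*
$$
\max W_\varepsilon-\min W_\varepsilon\le\max|W_\varepsilon'|\le C_a\,e^{-2\pi a/\varepsilon}.
$$

**Theorem 3** (Asymptotics of the Peierls potential). *Assume B1 and B3, and put*
$$
c_*=2\sqrt{\gamma(\tfrac12+id)/\alpha},\qquad A_*=\frac{|\mathcal V'(0)|}\pi\sqrt{d\,c_*}\,.
$$
*These numbers are positive, and*
$$
\rho=\frac{\sqrt\alpha}2\int_0^d\frac{dy}{\sqrt{\gamma(\frac12+iy)}} .\tag{2.4}
$$
*There are constants $\overline W_\varepsilon$ such that*
$$
W_\varepsilon(t)=\overline W_\varepsilon+A_*\,\varepsilon^{3/2}e^{-2\pi\rho/\varepsilon}\big(\cos2\pi t+O(\varepsilon^{1/4})\big),\tag{2.5}
$$
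*with the error measured in $C^2(\mathbb R)$. Up to lattice translations, $\mathcal N_{r_1}$ contains exactly two equilibria. One is the minimizer $z_\varepsilon(\frac12)$. The other is the pinned solution $z_\varepsilon(0)$, which is a saddle point of $E$.*

By Proposition 2 and Poisson summation, the leading term in (2.5) is also that of the traditional sum $\varepsilon\sum_j\gamma(\phi(\varepsilon(j-t)))$. Theorem 3 shows that the exponent in Theorem 2 cannot be improved in general. For Lennard–Jones interlayer potentials we obtain only the upper bound.

## 3. Preliminaries

For $s\ge1$ let

$$
J_s=1+T+\dots+T^{s-1},\qquad J_{-s}=-(T^{-1}+\dots+T^{-s}).
$$

Then $\varepsilon J_sD=T^s-1$, and $J_s$ has norm at most $|s|$ on every $\ell^p$. A star denotes the transpose, obtained by replacing $T$ with $T^{-1}$. The operator

$$
B=\sum_{s\ge1}V''(s)J_s^*J_s
$$

has symbol $b$. We also let these operators act on functions, through $Tf(x)=f(x+\varepsilon)$. On a horizontal line in $\mathbb C$, the symbol $\|\cdot\|$ denotes the $L^2$ norm.

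We call a state $z$, on the lattice or on such a line, *admissible* if for $0\le\tau\le1$ and $0\le k\le4$,

$$
\begin{aligned}
|V^{(k)}(s+\tau\varepsilon J_sp^\pm)|&\le Cs^{-k-4-\theta}&&(s\ge1),\\
|U_s^{(k)}(\psi+\tau\varepsilon J_sp^+)|&\le C|s|^{-k-2-\theta}&&(s\ne0).
\end{aligned}\tag{3.1}
$$

On the lattice, $\|f\|_\infty\le C(\|f\|+\|Df\|)$ and $\|f\|_\infty\le\varepsilon^{-1/2}\|f\|$. States in $\mathcal N_1$ therefore satisfy $\|\psi\|_\infty\le C$ and $\|p^\pm\|_\infty\le C\varepsilon^{-1/2}$. By A4 they are admissible.

Put

$$
\tilde V_s(\xi)=V(s+\xi)-V(s)-V'(s)\xi-\tfrac12V''(s)\xi^2,\qquad H=\sum_{s\ne0}J_s^*U_s'(\psi)-\eta(0).
$$

**Proposition 1** (Energy and its variation). *$E$ extends to a $C^2$ functional on $\mathcal N_1$, given by*

$$
E[z]=\frac\varepsilon2\eta(0)+\varepsilon\sum_j\mathcal E_j,\qquad \mathcal E=\tfrac14D\psi\,BD\psi+\mu\,B\mu+\gamma(\psi)+r,\tag{3.2}
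$$

$$
r=\varepsilon^{-2}\sum_\pm\sum_{s\ge1}\tilde V_s(\varepsilon J_sp^\pm)+\sum_{s\ne0}\big[U_s(\psi+\varepsilon J_sp^+)-U_s(\psi)-\varepsilon U_s'(\psi)J_sp^+\big]+\varepsilon p^+H .
$$

*Its gradient is $F=(F_1,F_2)$, where*

$$
\begin{aligned}
F_1&=\tfrac12D^*BD\psi+\gamma'(\psi)+R_1,&\qquad R_1&=\tfrac12D^*(N^+-N^-+M)+G,\\
F_2&=2B\mu+R_2,& R_2&=N^++N^-+M,
\end{aligned}
$$

*and*

$$
\begin{gathered}
N^\pm=\varepsilon^{-1}\sum_{s\ge1}J_s^*\tilde V_s'(\varepsilon J_sp^\pm),\qquad
M=\varepsilon\Big[\sum_{s\ne0}J_s^*U_s'(\psi+\varepsilon J_sp^+)-\eta(0)\Big],\\
G=\sum_{s\ne0}\big[U_s'(\psi+\varepsilon J_sp^+)-U_s'(\psi)\big].
\end{gathered}
$$

*A state is an equilibrium if and only if $F=0$.*

*Proof.* Suppose that $p^\pm\in\ell^1$. Insert $u^\pm_{j+s}-u^\pm_j=\varepsilon(J_sp^\pm)_j$ and $u^+_{j+s}-u^-_j=\psi_j+\varepsilon(J_sp^+)_j$ into $E_{\rm a}$. The intralayer terms linear in $p^\pm$ add up to $2\sum_{s\ge1}sV'(s)\sum_j\mu_j$. The interlayer terms linear in $p^+$ add up to

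$$
\varepsilon\langle p^+,H\rangle+\varepsilon\eta(0)\Big(\tfrac12+\varepsilon\sum_j\mu_j\Big),
$$

because $\varepsilon\sum_jD\psi_j=1$. This gives (3.2).

Since $\|(J_s^*-s)g\|\le\varepsilon s^2\|Dg\|$, we have $\|H-\eta(\psi)+\eta(0)\|\le C\varepsilon\|D\psi\|$. By (2.1), $H$ is square summable. Thus $\mathcal E$ is summable for every $z\in\mathcal N_1$. The bounds (3.1) justify differentiating twice term by term, which gives the formulas.

The forces on the atoms are $-\varepsilon(\frac12D^*F_2\pm F_1)$. As $F_2\in\ell^2$, they vanish exactly when $F=0$. ∎

The energy is invariant under $T$. By A2 it is also invariant under the reflection $u^\pm(x)\mapsto\pm\frac12-u^\pm(-x)$, where $x=\varepsilon j$. In our variables the reflection is

$$
\mathcal Rz(x)=\big(1-\psi(-x),\ \mu(-x-\varepsilon)\big).
$$

Substitution in the formulas above gives, on the lattice and on $\mathbb R$,

$$
F_1(\mathcal Rz)(x)=-F_1(z)(-x),\qquad F_2(\mathcal Rz)(x)=F_2(z)(-x-\varepsilon).\tag{3.3}
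$$

**Lemma 1** (Remainder terms). *Consider an admissible state with $\|p^\pm\|_\infty\le P$, on the lattice or on a line. The derivatives in a direction $(\dot\psi,\dot\mu)$ satisfy*

$$
\|\dot N^\pm\|+\|\dot M\|+\|\dot G\|\le C\varepsilon(1+P)\big(\|\dot\psi\|+\|D\dot\psi\|+\|\dot\mu\|\big).
$$

*Proof.* Put $\xi_s=\psi+\varepsilon J_sp^+$. Then

$$
\begin{aligned}
\dot N^\pm&=\sum_{s\ge1}J_s^*\big\{[V''(s+\varepsilon J_sp^\pm)-V''(s)]J_s\dot p^\pm\big\},\\
\dot M&=\varepsilon\sum_{s\ne0}J_s^*\big\{U_s''(\xi_s)(\dot\psi+\varepsilon J_s\dot p^+)\big\},\\
\dot G&=\sum_{s\ne0}\big\{[U_s''(\xi_s)-U_s''(\psi)]\dot\psi+\varepsilon U_s''(\xi_s)J_s\dot p^+\big\}.
\end{aligned}
$$

The two square brackets are bounded by $C\varepsilon Ps^{-6-\theta}$ and $C\varepsilon P|s|^{-4-\theta}$, and $|U_s''(\xi_s)|\le C|s|^{-4-\theta}$. The operators $J_s$ and $J_s^*$ together cost at most $s^2$. Summing over $s$ proves the lemma. ∎

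## 4. Analyticity of the PN solution

Assume B2 in this section. Then $\gamma$ is holomorphic off the cuts $\frac12+\mathbb Z+\{iy:|y|\ge d\}$, and $\phi$ is real analytic.

Near $\phi=0$, the equation for $\phi$ reads $\phi'=f(\phi)$ with $f$ holomorphic, $f(0)=0$ and $\lambda_0=f'(0)>0$. Integrating $1/f$ gives $\phi(x)=g(e^{\lambda_0x})$, with $g$ holomorphic near $0$ and $g(0)=0$. Hence $\phi$ is holomorphic in a left half-plane, where it decays exponentially with all its derivatives, uniformly in $\operatorname{Im}x$. The same holds for $1-\phi$ in a right half-plane. In particular, $\rho>0$.

Let $S_a=\{x:|\operatorname{Im}x|\le a\}$. Under B3, we split $\mathcal V$ into its even and odd parts. For $\zeta$ near $id$ and off the cut, this gives

$$
\gamma(\tfrac12+\zeta)=h_1(\zeta)+h_2(\zeta)\sqrt{\zeta^2+d^2},\qquad h_2(id)=\mathcal V'(0),\tag{4.1}
$$

with $h_1$ and $h_2$ holomorphic. This also defines $\gamma(\frac12+id)$.

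**Lemma 2** (Nearest singularities). *Under B3, $c_*>0$ and (2.4) holds. The function $\phi$ is Lipschitz on $S_\rho$. At every point of $S_\rho\setminus\{\pm i\rho\}$ it is holomorphic and satisfies $|\operatorname{Im}\phi|<d$. As $x\to i\rho$ in $S_\rho$,*

$$
\phi'(x)=c_*+O(|x-i\rho|^{1/2}),\qquad \phi(x)=\tfrac12+id+c_*(x-i\rho)+O(|x-i\rho|^{3/2}).\tag{4.2}
$$

*Proof.* For $|\operatorname{Im}\zeta|<d$ we have $\gamma(\frac12+\zeta)=\sum_n\gamma_ne^{2\pi in\zeta}$. Here $\gamma_0=\int_0^1\gamma>0$, and $\gamma_n=\gamma_{-n}=\hat U(2\pi n)\ge0$ for $n\ge1$. Thus $\Gamma(y)=\gamma(\frac12+iy)$ is positive and increasing on $[0,d]$, and

$$
|\gamma(\xi)|\le\Gamma(|\operatorname{Im}\xi|).
$$

For $\xi\in(0,1)\setminus\{\frac12\}$ the inequality is strict. Otherwise $\xi-\frac12$ would be a period of $\gamma$, contrary to A6.

Let $Z(Y)=\frac{\sqrt\alpha}2\int_0^Y\Gamma^{-1/2}$ and $\rho_*=Z(d)$. Fix $x\in\mathbb R$ and continue the solution of $\alpha\phi''=2\gamma'(\phi)$ along $x+iy$, $y\ge0$. The identity $\alpha\phi'^2=4\gamma(\phi)$ persists. Set

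$$
Y(y)=\int_0^y|\phi'(x+iy')|\,dy'\ \ge\ |\operatorname{Im}\phi(x+iy)|.
$$

As long as $Y<d$, we have $Y'\le2\sqrt{\Gamma(Y)/\alpha}$, that is, $\frac d{dy}Z(Y)\le1$. If $x\ne0$, this is strict near $y=0$.

Consequently the solution continues, with $|\operatorname{Im}\phi|<d$ and $|\phi'|\le c_*$, for $y<\rho_*$. If $x\ne0$ it continues slightly beyond $\rho_*$. These continuations and their complex conjugates form one holomorphic function, since they agree on $\mathbb R$.

For $x=0$ the solution is $\phi(iy)=\frac12+iZ^{-1}(y)$. Its imaginary part tends to $d$ as $y\to\rho_*$, so $\rho=\rho_*$. The Lipschitz bound and (4.1) give $\phi'^2=c_*^2+O(|x-i\rho|^{1/2})$. Since $\phi'>0$ on the imaginary axis, (4.2) follows. ∎

We treat Theorems 2 and 3 together, with the following choices.

- **Case I** (B2): $a\in(0,\rho)$ is fixed, and $\delta(x)=1$.
- **Case II** (B3): $a=\rho-\varepsilon$, and $\delta(x)=\min\{1,|x-i\rho|,|x+i\rho|\}$.

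In both cases,

$$
\delta(x)\ge c\min\{1,\ |\operatorname{Re}x|+a-|\operatorname{Im}x|+\varepsilon\}\qquad\text{on }S_a.\tag{4.3}
$$

**Lemma 3** (Bounds in the strip). *In both cases, for $x\in S_a$,*

$$
|\gamma^{(k)}(\phi(x)+\omega)|\le C\delta(x)^{1/2-k}\qquad(1\le k\le3,\ |\omega|\le c\,\delta(x)).\tag{4.4}
$$

*For $\xi$ in the convex hull of $\phi(S_a)$ and $s\ne0$,*

$$
|U_s^{(k)}(\xi+\omega)|\le C|s|^{-k-2-\theta}\qquad(0\le k\le4,\ |\omega|\le c|s|).\tag{4.5}
$$

*The functions are holomorphic at all these arguments.*

*Proof.* In Case I we have $|\operatorname{Im}\phi|\le d-c$ by compactness and the behavior of the tails. The same is true in Case II away from $\pm i\rho$. This gives (4.4) at those points. Near $i\rho$, the distance from $\phi(x)$ to the cuts equals $|\phi(x)-\frac12-id|$, which is comparable to $\delta(x)$ by (4.2). So (4.4) follows from (4.1). The point $-i\rho$ is symmetric.

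The convex hull lies in a fixed compact subset of $\{|\operatorname{Im}\xi|<d\}\cup\{\frac12\pm id\}$. Every $U_s$ with $s\ne0$ is holomorphic near this set, which proves (4.5) for bounded $|s|$. For large $|s|$, use Cauchy's estimates in the sectors of B2. ∎

Put $q=\gamma''(\phi)-\gamma''(0)$. From (4.4), the equation for $\phi$ and the decay of the tails, we obtain

$$
|\phi'|+\delta^{1/2}|\phi''|+\delta^{3/2}|q|+\delta^{5/2}|\phi^{(4)}|\le Ce^{-c|\operatorname{Re}x|}\qquad\text{on }S_a.\tag{4.6}
$$

A complex state $(\phi+w,\mu)$ is admissible as soon as $\|w\|_\infty+\varepsilon\|\mu\|_\infty$ is smaller than a fixed constant. Indeed, (4.5) applies with $\xi=(1-\frac\tau2)\phi(x)+\frac\tau2\phi(x+\varepsilon s)$, and the bound for $V$ follows from B2.

**Proposition 2** (Fourier transform of the misfit density). *Under B3, the function $g=\gamma(\phi)$ satisfies, as $k\to+\infty$,*

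$$
\hat g(k)=|\mathcal V'(0)|\sqrt{2\pi d\,c_*}\;k^{-3/2}e^{-\rho k}\big(1+O(k^{-1/2}\log k)\big).
$$

*Proof.* Let $\zeta=\phi-\frac12$. Near $i\rho$, equations (4.1) and (4.2) give

$$
\gamma''(\phi)=\mathcal V'(0)d^2(\zeta^2+d^2)^{-3/2}+O(\delta^{-1/2}),\qquad \zeta^2+d^2=\frac{d\,c_*}\rho(x^2+\rho^2)\big(1+O(\delta^{1/2})\big).
$$

Both $\zeta^2+d^2$ and $x^2+\rho^2$ have positive real part in the open strip, so all powers are principal. Now $g$ is even and $g''=\gamma''(\phi)\phi'^2+\gamma'(\phi)\phi''$. Hence, throughout the open strip,

$$
g''=\mathcal V'(0)\sqrt{d\,c_*}\,\rho^{3/2}(x^2+\rho^2)^{-3/2}+O\big(\delta^{-1}(1+|x|)^{-3}\big).
$$

The remainder is holomorphic and has $L^1$ norm $O(\log k)$ on the line $\operatorname{Im}x=-(\rho-1/k)$. Its Fourier transform is therefore $O(e^{-\rho k}\log k)$. The transform of $(x^2+\rho^2)^{-3/2}$ is $2kK_1(\rho k)/\rho$, where the Bessel function satisfies $K_1(y)=\sqrt{\pi/(2y)}\,e^{-y}(1+O(1/y))$. Dividing by $-k^2$ completes the proof. ∎

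## 5. Consistency of the PN model

We work either on a lattice $\varepsilon(\mathbb Z-t)$ with $t$ real, or on a horizontal line in $S_a$. Set $K=1$ on the lattice and $K=|\log\varepsilon|^{1/2}$ on a line. Write $[g]=\sup_{x_0\in\mathbb R}\|g(\cdot+x_0)\|$. Then

$$
\|\phi'\|_\infty+[\phi']\le C,\qquad [\phi'']\le CK .
$$

On a line this follows from (4.3) and (4.6).

**Proposition 3** (Consistency). *In both settings, $R_1(v)=D^*g_0+g_1$, where*

$$
\|g_0\|+\|g_1\|+\|R_2(v)+2\alpha\varepsilon\mu_1\|\le C\varepsilon^2K.\tag{5.1}
$$

*On the lattice,*

$$
\|F(v^t)\|_*\le C\varepsilon,\qquad \|F(v^t+\varepsilon(0,\mu_1^t))\|_*\le C\varepsilon^2.\tag{5.2}
$$

*Proof.* Taylor's formula with integral remainder and Minkowski's inequality give

$$
\|J_s^*g-sg\|\le\varepsilon s^2[g'],\qquad \|J_sDg-sg'\|\le\varepsilon s^2[g''],\qquad \|D^*g+g'\|\le\varepsilon[g''].
$$

At $v$ we thus have $J_sp^\pm=\pm\frac s2\phi'+O(\varepsilon s^2K)$. Here and below, errors are measured in $\|\cdot\|$. Expanding $\tilde V_s'$ and $U_s'$, and summing with (3.1), we find

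$$
\begin{aligned}
N^\pm&=\frac\varepsilon2\sum_{s\ge1}V'''(s)J_s^*(J_sp^\pm)^2+O(\varepsilon^2)=\frac\varepsilon8\beta\phi'^2+O(\varepsilon^2K),\\
M&=\varepsilon\big(\eta(\phi)-\eta(0)\big)+O(\varepsilon^2),\\
G&=\frac\varepsilon2\eta'(\phi)\phi'+O(\varepsilon^2K)=-\frac\varepsilon2D^*\eta(\phi)+O(\varepsilon^2K).
\end{aligned}
$$

Take

$$
g_0=\tfrac12\big(N^+-N^-+M-\varepsilon(\eta(\phi)-\eta(0))\big),\qquad g_1=G+\tfrac\varepsilon2D^*\eta(\phi).
$$

Since $\phi'^2=4\gamma(\phi)/\alpha$, this proves (5.1).

Next, $D^*BD=\varepsilon^{-2}\sum_{s\ge1}V''(s)(2-T^s-T^{-s})$. Hence

$$
\tfrac12D^*BD\phi+\gamma'(\phi)=\tfrac12(D^*BD\phi+\alpha\phi'')\tag{5.3}
$$

is a superposition of real translates of $\phi^{(4)}$, with total weight at most $C\varepsilon^2\sum s^4|V''(s)|\le C\varepsilon^2$. Also $\|(B-\alpha)\mu_1^t\|\le C\varepsilon$. Together with (5.1) and Lemma 1 with $P\le C$, these facts give (5.2). ∎

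## 6. Stability of the atomistic model

Assume B1. Let $I_\varepsilon=[-\pi/\varepsilon,\pi/\varepsilon]$, and let $\mathcal B_\varepsilon$ be the space of real $w\in L^2(\mathbb R)$ whose Fourier transform is supported in $I_\varepsilon$. Put

$$
L=\tfrac12D^*BD+\gamma''(\phi)=L_0+q .
$$

The symbol of $L_0$ is

$$
m_\varepsilon(k)=2\varepsilon^{-2}b(\varepsilon k)\sin^2(\varepsilon k/2)+\gamma''(0).
$$

It is at most $C(1+k^2)$ on $\mathbb R$ and, by B1, at least $c(1+k^2)$ on $I_\varepsilon$. It converges locally uniformly to $\frac\alpha2k^2+\gamma''(0)$.

**Lemma 4** (Coercivity). *Let $\ell(w)$ be either $w(0)$ or $\int\phi'w$. For small $\varepsilon$ and all $w\in\mathcal B_\varepsilon$,*

$$
\int wLw+C\ell(w)^2\ge c\|w\|_{H^1}^2 .
$$

*Proof.* Suppose not. Then there are $\varepsilon_n\to0$ and $w_n\in\mathcal B_{\varepsilon_n}$ with $\|w_n\|_{H^1}=1$, $\ell(w_n)\to0$ and $\limsup\int w_nLw_n\le0$. Along a subsequence, $w_n\rightharpoonup w$ in $H^1$, and $\ell(w)=0$. Since $q$ decays, $\int qw_n^2\to\int qw^2$.

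We apply weak lower semicontinuity to $\int m_{\varepsilon_n}|\hat w_n|^2$ on bounded frequency intervals and then let the intervals grow. This yields

$$
0\ge\int\Big(\frac\alpha2w'^2+\gamma''(\phi)w^2\Big)=\frac\alpha2\int\Big(w'-\frac{\phi''}{\phi'}w\Big)^2 .
$$

The equality uses $\alpha\phi'''=2\gamma''(\phi)\phi'$ and the boundedness of $\phi''/\phi'$. So $w$ is a multiple of $\phi'$, and $\ell(w)=0$ forces $w=0$. But then $\int qw_n^2\to0$, while $\int w_nL_0w_n\ge c$. This is a contradiction. ∎

Let $\mathcal A_t=\operatorname{diag}\big(\frac12D^*BD+\gamma''(\phi^t),\,2B\big)$. These operators from $X$ to $X^*$ are uniformly bounded.

**Proposition 4** (Stability). *Suppose that $y=(f,\nu)\in X$ satisfies $\ell_t(y)=0$, or that $t=0$ and $f_0=0$. Then $\langle\mathcal A_ty,y\rangle\ge c\|y\|_X^2$. Moreover, if $\|z-v^t\|_X<1$, then*

$$
\|F'(z)-\mathcal A_t\|_{X\to X^*}\le C\big(\|z-v^t\|_X+\varepsilon^{1/2}\big).\tag{6.1}
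$$

*Proof.* We have $\langle B\nu,\nu\rangle\ge(\min b)\|\nu\|^2$. Let $w\in\mathcal B_\varepsilon$ be the Shannon interpolant with $w^t=f$. By Parseval's identity, $\langle f,L_0f\rangle=\int wL_0w$, and $\|w\|_{H^1}$ is comparable to $\|f\|+\|Df\|$. Apply the inequality

$$
\Big|\varepsilon\sum_jg^t_j-\int g\Big|\le\varepsilon\|g'\|_{L^1}
$$

to $g=qw^2$ and to $g=\phi'w$. The first claim then follows from Lemma 4.

The second claim follows from the Lipschitz continuity of $\gamma''$ and from Lemma 1 with $P=C\varepsilon^{-1/2}$. ∎

## 7. Existence of the atomistic solution and convergence

*Proof of Theorem 1.*

**1. Construction.** For $\lambda\in\mathbb R$ define

$$
\Phi_t(z,\lambda)=\big(F(z)-\lambda\ell_t,\ \ell_t(z-v^t)\big),\qquad \mathcal L_t(y,\lambda)=\big(\mathcal A_ty-\lambda\ell_t,\ \ell_t(y)\big).
$$

The operator $\mathcal L_t$ has a uniformly bounded inverse. To see this, split $y$ into a multiple of $((\phi')^t,0)$ and an element of $\ker\ell_t$. The second equation determines the first part. The Lax–Milgram theorem and Proposition 4 determine the second. Testing with $((\phi')^t,0)$ gives $\lambda$.

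By (6.1), for small $r_0$ and $\varepsilon$, the map $\mathrm{id}-\mathcal L_t^{-1}\Phi_t$ has Lipschitz constant at most $\frac12$ on $\{\|z-v^t\|_X\le r_0\}\times\mathbb R$. By (5.2) it moves $(v^t,0)$ by $O(\varepsilon)$. Hence $\Phi_t$ has a unique zero $(z_\varepsilon(t),\lambda(t))$ in this set, and throughout the set

$$
\|z-z_\varepsilon(t)\|_X\le C\|\Phi_t(z,\lambda)\|.\tag{7.1}
$$

Taking $z=v^t+\varepsilon(0,\mu_1^t)$ and $\lambda=0$ gives (2.2). For small $r_0$, Proposition 4 makes $E$ strictly convex on $\Sigma_t$. This proves (i).

**2. The Peierls potential.** The shift $T^{-1}$ maps $\Sigma_t$ onto $\Sigma_{t+1}$, and $\mathcal R$ maps $\Sigma_t$ onto $\Sigma_{-t}$. So $W_\varepsilon$ is $1$-periodic and even. By the implicit function theorem, $z_\varepsilon(t)$ is $C^1$. Differentiating the constraint and using (2.2), we get

$$
W_\varepsilon'(t)=\lambda(t)\,\ell_t(\partial_tz_\varepsilon(t))=-\varepsilon\lambda(t)\big(\|(\phi')^t\|^2+O(\varepsilon)\big).
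$$

Thus $W_\varepsilon'(t)=0$ exactly when $\lambda(t)=0$, that is, when $z_\varepsilon(t)$ is an equilibrium. By symmetry this happens for all $t\in\frac12\mathbb Z$.

**3. Every nearby state has a center.** Let $\|z-v^{t_0}\|_X<r_1$ and $h(t)=\ell_t(z-v^t)$. Then

$$
\|z-v^t\|_X\le r_1+C\varepsilon|t-t_0|,\qquad h'(t)=\varepsilon\|(\phi')^t\|^2-\varepsilon\langle(\phi'')^t,\psi-\phi^t\rangle .
$$

Choose $c_1$ so small that $\|z-v^t\|_X\le r_0$ and $h'\ge c\varepsilon$ whenever $r_1\le c_1$ and $\varepsilon|t-t_0|\le c_1$. Since $|h(t_0)|\le Cr_1$, the function $h$ has a zero $t$ in this interval if $r_1$ is small. Hence $z\in\Sigma_t$.

It follows that $E[z]\ge W_\varepsilon(t)$. If $z$ is an equilibrium, then $\Phi_t(z,0)=0$, and so $z=z_\varepsilon(t)$. This proves (ii).

**4. The pinned problem.** By uniqueness, $\mathcal Rz_\varepsilon(0)=z_\varepsilon(0)$, so this equilibrium has $\psi_0=\frac12$. By Proposition 4, $E$ is strictly convex on the pinned set. Equation (2.3) follows from (2.2). This proves (iii).

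**5. The converse.** If $\min b<0$, there is $\nu\ne0$ with $\langle B\nu,\nu\rangle\le-c\|\nu\|^2$. Lemma 1 does not use B1. It shows that at every $z\in\mathcal N_1$, the second variation in the direction $(0,\nu)$ is at most $(-2c+C\varepsilon^{1/2})\|\nu\|^2<0$. This direction leaves $\psi$ unchanged, so it respects the pinning. ∎

*Proof of Corollary 1.* Both $\|F(v^t)\|_*$ and $\|z_\varepsilon(t)-v^t\|_X$ are $O(\varepsilon)$. Hence $W_\varepsilon(t)=E[v^t]+O(\varepsilon^2)$.

At $v^t$, the cubic terms of the two layers cancel in $r$. Therefore $r=\frac\varepsilon2\phi'(\eta(\phi)-\eta(0))$, up to terms that contribute $O(\varepsilon^2)$ to (3.2). In the norm $\|\cdot\|$ we also have

$$
D\phi=\phi'(\cdot+\varepsilon/2)+O(\varepsilon^2),\qquad BD\phi=\alpha D\phi+O(\varepsilon^2).
$$

The trapezoidal rule has error $O(\varepsilon^2)$ for functions in $W^{2,1}(\mathbb R)$. Thus

$$
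E[v^t]=E^*_{\rm PN}+\frac\varepsilon2\int_0^1\eta+O(\varepsilon^2).
$$

Finally, $\int_0^1\eta=\sum_ss[U(s+\frac12)-U(s-\frac12)]=-\sum_sU(s-\frac12)$. ∎

## 8. The Peierls potential

Assume B1 and either Case I or Case II, and let $K=|\log\varepsilon|^{1/2}$.

### 8.1 Norms in a strip

Let $f$ be holomorphic in $S_a$ and uniformly square integrable on horizontal lines. Set

$$
|f|_\sigma^2=\int(1+k^2)^\sigma e^{2a|k|}|\hat f(k)|^2dk .
$$

By Plancherel's theorem,

$$
|f|_0\simeq\sup_{|y|\le a}\|f(\cdot+iy)\|,\qquad |f|_{-5/4}^2\simeq\int_{-a}^a\|f(\cdot+iy)\|^2(a-|y|)^{3/2}dy.\tag{8.1}
$$

The second relation holds because $\int_{-a}^ae^{-2ky}(a-|y|)^{3/2}dy\simeq e^{2a|k|}(1+k^2)^{-5/4}$. Splitting the inversion integral at $|k|=\Lambda\ge1$ gives

$$
\sup_{S_a}|f|\le C\Lambda^{-1/4}|f|_{3/4}+C_\Lambda\|f\|_{L^2(\mathbb R)}.\tag{8.2}
$$

In particular, $\sup_{S_a}|f|\le C|f|_{3/4}$. For $f\in\mathcal B_\varepsilon$ and $\tau\ge0$ we have

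$$
|f|_{\sigma+\tau}\le C\varepsilon^{-\tau}|f|_\sigma,\qquad \sup_{S_a}|f|\le C\varepsilon^{-1/2}|f|_0.\tag{8.3}
$$

Suppose now that $|f|\le\delta^{-m}|g|$ with $m>\frac12$, where $g$ has $L^2$ and $L^\infty$ norms at most $1$ on each line. By (4.3), $\|f(\cdot+iy)\|^2\le C(a-|y|+\varepsilon)^{1-2m}$. Then (8.1) gives

$$
|f|_{-5/4}\le C\quad\text{if }m=\tfrac32,\qquad |f|_{-5/4}\le C\varepsilon^{-3/4}\quad\text{if }m=\tfrac52.\tag{8.4}
$$

Let $\Pi$ be the Fourier projection onto $I_\varepsilon$.

**Lemma 5** (Inverse in the strip). *For small $\varepsilon$, the operator $\Pi L$ is invertible on the odd functions in $\mathcal B_\varepsilon$, and*

$$
|w|_{3/4}\le C|\Pi Lw|_{-5/4},\qquad |Lw|_{-5/4}\le C|w|_{3/4}.
$$

*Proof.* The operator preserves oddness, and odd functions vanish at $0$. So Lemma 4 gives invertibility, together with

$$
\|w\|_{H^1(\mathbb R)}\le C\|\Pi Lw\|_{H^{-1}(\mathbb R)}\le C|\Pi Lw|_{-5/4}.
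$$

By (4.6) and (8.4), $|qw|_{-5/4}\le C\sup_{S_a}|w|$. This gives the second estimate of the lemma. Since $L_0w=\Pi Lw-\Pi(qw)$, it also gives

$$
|w|_{3/4}\le C|\Pi Lw|_{-5/4}+C\sup_{S_a}|w| .
$$

Now apply (8.2) with a large fixed $\Lambda$. ∎

### 8.2 A translation-invariant approximation

**Proposition 5** (Band-limited solution). *There are $w,\mu\in\mathcal B_\varepsilon$, with $w$ odd, such that $\tilde z=(\phi+w,\mu)$ satisfies $\Pi F(\tilde z)=0$ and*

$$
|w|_{3/4}+|F_1(\tilde z)|_{-5/4}\le C\varepsilon^{5/4},\qquad |\mu|_0+|F_2(\tilde z)|_0\le C\varepsilon.\tag{8.5}
$$

*Proof.* Let $\mathcal Y$ be the space of pairs $(w,\mu)\in\mathcal B_\varepsilon^2$ with $w$ odd and $\mu(x)=\mu(-x-\varepsilon)$. Give it the norm

$$
\|(w,\mu)\|_{\mathcal Y}=\varepsilon^{-1/4}|w|_{3/4}+|\mu|_0 .
$$

By (8.3), this norm controls $|w|_1+|\mu|_0$. On a ball of radius $O(\varepsilon)$ we have, in $S_a$,

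$$
\sup|w|=O(\varepsilon^{5/4}),\qquad \sup|w'|+\sup|\mu|=O(\varepsilon^{1/2}).
$$

For small $\varepsilon$ the corresponding states are therefore admissible on every line in $S_a$, with $P\le C$. Since $\delta\ge\varepsilon$, the bound (4.4) applies with $\omega=w(x)$.

Let $Q(w)=\gamma'(\phi+w)-\gamma'(\phi)-\gamma''(\phi)w$. The equation $\Pi F=0$ is the fixed point equation for

$$
\mathcal T(w,\mu)=-\Big((\Pi L)^{-1}\Pi\big[\tfrac12(D^*BD\phi+\alpha\phi'')+Q(w)+R_1\big],\ (2B)^{-1}\Pi R_2\Big),
$$

where $R_1$ and $R_2$ are evaluated at $(\phi+w,\mu)$. By (3.3), $\mathcal T$ takes values in $\mathcal Y$.

By (4.6) and (8.4), $|\phi^{(4)}|_{-5/4}\le C\varepsilon^{-3/4}$. The remark following (5.3) then gives

$$
|D^*BD\phi+\alpha\phi''|_{-5/4}\le C\varepsilon^{5/4}.
$$

Since $|D^*g|_{-1}\le|g|_0$, Proposition 3 gives $|R_1(v)|_{-1}\le C\varepsilon^2K$ and $|R_2(v)|_0\le C\varepsilon$. By Lemma 5 and B1, $\|\mathcal T(0)\|_{\mathcal Y}\le C_1\varepsilon$.

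Consider two points of the ball of radius $2C_1\varepsilon$, and denote differences by $\Delta$. By (4.4), we have $|\Delta Q|\le C\delta^{-5/2}\varepsilon^{5/4}|\Delta w|$ pointwise. Hence (8.4) and Lemma 1 give

$$
|\Delta Q|_{-5/4}\le C\varepsilon^{1/2}|\Delta w|_{3/4},\qquad |\Delta R_1|_{-1}+|\Delta R_2|_0\le C\varepsilon\|(\Delta w,\Delta\mu)\|_{\mathcal Y}.
$$

So $\mathcal T$ has Lipschitz constant $O(\varepsilon^{1/2})$ on this ball and has a fixed point there. The same estimates, with the second bound of Lemma 5, control $F(\tilde z)$ itself. This proves (8.5). ∎

We shall use Poisson's formula in the following form. If $g$ is holomorphic in $S_a$ and uniformly integrable on horizontal lines, then for complex $t$ with $|t|\le2$,

$$
\varepsilon\sum_jg^t_j=\sum_n\hat g(2\pi n/\varepsilon)e^{-2\pi int},\qquad |\hat g(k)|\le e^{-a|k|}\sup_{|y|\le a}\|g(\cdot+iy)\|_{L^1}.\tag{8.6}
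$$

**Proposition 6** (Relaxation energy). *$W_\varepsilon$ extends holomorphically to the disc $|t|<2$, and there*

$$
|W_\varepsilon(t)-E[\tilde z^t]|\le C\varepsilon^2e^{-2\pi a/\varepsilon}.
$$

*Proof.*

**1. Complex centers.** Take a small fixed ball around $v^0$ in the complexification of $X$. Its states are admissible. Formula (3.2) defines a holomorphic functional on it with gradient $F$, and (6.1) holds there with $t=0$.

For $|t|<2$ we have $\|v^t-v^0\|_X+\|\ell_t-\ell_0\|_*\le C\varepsilon$. As in Section 7, the map $\mathrm{id}-\mathcal L_0^{-1}\Phi_t$ is then a contraction, and it depends holomorphically on $t$. Its fixed point extends $(z_\varepsilon(t),\lambda(t))$ holomorphically, and (7.1) remains valid.

The state $\tilde z^t$ lies in this ball. Indeed, the lattice norm of a band-limited function equals its $L^2$ norm on the line through the sampling points, so $\|\tilde z^t-v^t\|_X\le C\varepsilon$.

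**2. The residual.** Sampling commutes with $F$, so $F(\tilde z^t)=F(\tilde z)^t$. If $\hat g$ vanishes on $I_\varepsilon$, the discrete Fourier transform of $g^t$ is

$$
\sum_{n\ne0}\hat g(k_n)e^{-i\varepsilon tk_n},\qquad k_n=k+2\pi n/\varepsilon,\quad k\in I_\varepsilon .
$$

The norm $\|(g^t,0)\|_*$ is comparable to the $L^2(I_\varepsilon)$ norm of this transform multiplied by $(1+k^2)^{-1/2}$.

We have $|k_n|\ge(2|n|-1)\pi/\varepsilon$. Moreover, either $|k|\ge\pi/(2\varepsilon)$ or $|k_n|\ge3\pi/(2\varepsilon)$. In both cases, for small $\varepsilon$,

$$
(1+k^2)^{-1/2}(1+k_n^2)^{5/8}e^{-(a-2\varepsilon)|k_n|}\le Cn^{-2}\varepsilon^{-1/4}e^{-\pi a/\varepsilon}.
$$

Summing over $n$ gives $\|(g^t,0)\|_*\le C\varepsilon^{-1/4}e^{-\pi a/\varepsilon}|g|_{-5/4}$. In the same way, $\|g^t\|\le Ce^{-\pi a/\varepsilon}|g|_0$. By (8.5),

$$
\|F(\tilde z^t)\|_*\le C\varepsilon e^{-\pi a/\varepsilon}.
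$$

The function $\phi'w$ is odd, so (8.6) gives $|\ell_t(\tilde z^t-v^t)|\le Ce^{-2\pi a/\varepsilon}$.

**3. The energy.** By (7.1) with $\lambda=0$, we get $\|z_\varepsilon(t)-\tilde z^t\|_X\le C\varepsilon e^{-\pi a/\varepsilon}$. The claim now follows from

$$
|E[z_\varepsilon(t)]-E[\tilde z^t]|\le\|F(\tilde z^t)\|_*\|z_\varepsilon(t)-\tilde z^t\|_X+C\|z_\varepsilon(t)-\tilde z^t\|_X^2 .\qquad∎
$$

### 8.3 The lattice sum

**Proposition 7** (Leading harmonic). *Let $g=\gamma(\phi)$ and $k_*=2\pi/\varepsilon$. There is a real constant $\overline W_\varepsilon$ such that, for $|t|<2$,*

$$
E[\tilde z^t]=\overline W_\varepsilon+2\hat g(k_*)\cos2\pi t+O\big(\varepsilon^{7/4}e^{-2\pi a/\varepsilon}\big).
$$

*Proof.* Let $\mathcal E$ be the density (3.2) evaluated at $\tilde z=(\psi,\mu)$, where $\psi=\phi+w$. By (4.4), (4.6), (8.3) and (8.5), on every line in $S_a$,

$$
\begin{gathered}
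\|p^\pm\|_\infty+\|p^\pm\|+\|\psi'\|+\|\mu'\|+\|H\|+\|H'\|\le C,\qquad \|w'\|+\|\mu\|\le C\varepsilon,\\
\|\psi''\|+\|(p^\pm)'\|+\|\gamma'(\psi)\|\le CK .
\end{gathered}
$$

Also $\|\mathcal E\|_{L^1}\le C$. Apply (8.6) to $\mathcal E$. The term $n=0$, together with $\frac\varepsilon2\eta(0)$, defines $\overline W_\varepsilon$. The terms with $|n|\ge2$ contribute $O(e^{-4\pi a/\varepsilon})$. Since $\hat g$ is even, it remains to prove

$$
|\hat{\mathcal E}(k)-\hat g(k)|\le C\varepsilon^{7/4}e^{-ak_*}\qquad\text{for }k=\pm k_*.\tag{8.7}
$$

**1. The elastic term.** The symbol of $D$ is $\chi(l)=(e^{i\varepsilon l}-1)/\varepsilon$. It is $k_*$-periodic, so

$$
|\chi(l)|=|\chi(k-l)|\le\min\{|l|,|k-l|\}.
$$

Consequently,

$$
\frac{|\chi(l)\chi(k-l)|}{l^2(k-l)^2}\le\frac1{\max\{|l|,|k-l|\}^2}\le\frac4{k_*^2}.
$$

We have $\widehat{D\psi}(l)=-\chi(l)l^{-2}\widehat{\psi''}(l)$ and $|l|+|k-l|\ge k_*$. By the convolution theorem and the Cauchy–Schwarz inequality, the transform of $D\psi\,BD\psi$ at $k$ is at most

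$$
Ck_*^{-2}e^{-ak_*}|\psi''|_0^2\le C\varepsilon^2K^2e^{-ak_*}.
$$

**2. The other terms.** Let $f=\mu B\mu+r+\gamma(\psi)-\gamma(\phi)$. By (8.6) applied to $f'$,

$$
|\hat f(k)|\le k_*^{-1}e^{-ak_*}\sup_{|y|\le a}\|f'(\cdot+iy)\|_{L^1}.
$$

So it suffices to show that $\|f'\|_{L^1}\le C\varepsilon^{3/4}$ on every line.

First, $\|(\mu B\mu)'\|_{L^1}\le C\|\mu\|\|\mu'\|\le C\varepsilon$.

Next we differentiate the three parts of $r$ and use Taylor's formula with (3.1). Writing $p=(p^+,p^-)$, we obtain

$$
\begin{aligned}
\|r'\|_{L^1}\le{}&C\varepsilon\|p\|_\infty\|p\|\|p'\|+C\varepsilon^2\big(\|p\|_\infty\|p\|\|\psi'\|+\|p\|\|p'\|\big)\\
&+\varepsilon\big(\|p'\|\|H\|+\|p\|\|H'\|\big)\le C\varepsilon K .
\end{aligned}
$$

Finally, $(\gamma(\psi)-\gamma(\phi))'=(\gamma'(\psi)-\gamma'(\phi))\phi'+\gamma'(\psi)w'$. By (4.3) and (4.4), its $L^1$ norm is at most

$$
C\sup|w|\int\delta^{-3/2}|\phi'|+\|\gamma'(\psi)\|\|w'\|\le C\varepsilon^{5/4}\varepsilon^{-1/2}+C\varepsilon K\le C\varepsilon^{3/4}.
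$$

This proves (8.7). ∎

*Proof of Theorems 2 and 3.* By Propositions 6 and 7, the holomorphic function

$$
W_\varepsilon(t)-\overline W_\varepsilon-2\hat g(k_*)\cos2\pi t
$$

is $O(\varepsilon^{7/4}e^{-2\pi a/\varepsilon})$ on $|t|<2$. By Cauchy's estimates and periodicity, the same bound holds in $C^2(\mathbb R)$.

In Case I, (8.6) gives $|\hat g(k_*)|\le Ce^{-2\pi a/\varepsilon}$. This proves Theorem 2.

In Case II, $e^{-2\pi a/\varepsilon}=e^{2\pi}e^{-2\pi\rho/\varepsilon}$, and Proposition 2 gives

$$
2\hat g(k_*)=A_*\varepsilon^{3/2}e^{-2\pi\rho/\varepsilon}\big(1+O(\varepsilon^{1/2}|\log\varepsilon|)\big).
$$

This proves (2.5), while (2.4) is part of Lemma 2.

After normalization, $W_\varepsilon'$ is $C^1$-close to $-\sin2\pi t$, and it vanishes on $\frac12\mathbb Z$. It therefore has no other zeros. The integers are strict maxima of $W_\varepsilon$, and the points of $\frac12+\mathbb Z$ are its minima. The remaining assertions follow from Theorem 1. ∎

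## Appendix: The Morse potential

Let $U(\xi)=\mathcal V(\sqrt{\xi^2+d^2})$, where

$$
\mathcal V(r)=D_e\big(e^{-2m(r-r_e)}-2e^{-m(r-r_e)}\big),\qquad D_e,m,r_e>0 .
$$

The requirements on $U$ in A2–A4 and B2 hold, and $\mathcal V'(0)=-2mD_ee^{mr_e}(e^{mr_e}-1)<0$. We show that A6 implies $\gamma_n=\hat U(2\pi n)>0$ for all $n\ge1$.

The classical identity $e^{-mr}=\frac m{2\sqrt\pi}\int_0^\infty\tau^{-3/2}e^{-m^2/(4\tau)-\tau r^2}d\tau$ gives

$$
U(\xi)=\int_0^\infty e^{-\tau\xi^2}\omega(\tau)\,d\tau,
$$

$$
\omega(\tau)=\frac{mD_e}{\sqrt\pi}\,\tau^{-3/2}e^{mr_e-\tau d^2-m^2/(4\tau)}\big(e^{mr_e-3m^2/(4\tau)}-1\big).
$$

The weight $\omega$ has the sign of $\tau-\tau_0$, where $\tau_0=3m/(4r_e)$. In this appendix let $q=e^{-\pi^2/\tau}$ and $q_0=e^{-\pi^2/\tau_0}$. Then

$$
\gamma_n=\int_0^\infty\sqrt{\pi/\tau}\;q^{n^2}\omega\,d\tau\ge q_0^{n^2-1}\gamma_1 .
$$

So it suffices to prove that $\gamma_1>0$.

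Let $f(q)=\sum_{n\ge1}(-1)^{n-1}q^{n^2-1}>0$. We claim that $f$ is decreasing on $(0,1)$. For $\tau\le40$, the series for $f'$ alternates and begins with a negative term. The ratio of the moduli of successive terms is at most $\frac83q^5<1$, so $f'<0$.

For $\tau\ge40$, write $f=(1-\vartheta)/(2q)$, where by Poisson summation

$$
\vartheta=\sum_{n\in\mathbb Z}(-1)^nq^{n^2}=2\sqrt{\tau/\pi}\sum_{n\ge0}e^{-\tau(n+1/2)^2}.
$$

Since $q\,\partial_q=\pi^{-2}\tau^2\partial_\tau$, we have

$$
1+2q^2f'=\vartheta-q\,\partial_q\vartheta\le2\sqrt{\tau/\pi}\sum_{n\ge0}\Big(1+\frac{\tau^2(n+\frac12)^2}{\pi^2}\Big)e^{-\tau(n+1/2)^2}.
$$

The right side decreases for $\tau\ge10$ and is below $0.02$ at $\tau=40$. This proves the claim.

Now $\gamma(0)=0$ gives $\int_0^1\gamma=2\sum_{n\ge1}(-1)^{n-1}\gamma_n$. By A6 and the inequality $(f(q)-f(q_0))\,\omega\le0$,

$$
0<\int_0^1\gamma=2\int_0^\infty\sqrt{\pi/\tau}\;qf(q)\,\omega\,d\tau\le2f(q_0)\gamma_1 .
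$$

Hence $\gamma_1>0$.

Finally, A6 does hold when $r_e$ is large, for fixed $m$ and $d$. As $r_e\to\infty$, the potential $e^{-2mr_e}U$ tends to a positive mixture of Gaussians, and the corresponding $\gamma$-surfaces converge in $C^2$. By Jacobi's triple product, each periodized Gaussian is a positive multiple of

$$
\prod_{n\ge1}\big(1+2q^{2n-1}\cos2\pi\zeta+q^{4n-2}\big).
$$

Its minima are exactly the points of $\frac12+\mathbb Z$, and they are nondegenerate. The limiting $\gamma$-surface therefore satisfies A6, and A6 persists under even, periodic perturbations that are small in $C^2$.
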